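\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\PMILP}{\textsc{PMILP}}
\newcommand{\vvec}{\mathbf{v}}
\newcommand{\uvec}{\mathbf{u}}
\newcommand{\pvec}{\mathbf{p}}
\newcommand{\qvec}{\mathbf{q}}
\newcommand{\rvec}{\mathbf{r}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\bvec}{\mathbf{b}}
\newcommand{\cvec}{\mathbf{c}}
\newcommand{\evec}{\mathbf{e}}
\newcommand{\onevec}{\mathbf{1}}

\title{Clustering with Minimum Information Loss is Hard to Approximate\\ within a Polynomial Factor}
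\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy impurity of a non-negative vector is its $\ell_1$ norm times the Shannon entropy of its normalization. Given $n$ vectors in $\N^d$, we consider the problem of merging them into $L$ groups so that the total impurity grows as little as possible. This growth is the \emph{information loss}. It is the objective of weighted Kullback--Leibler clustering, and of the design of $L$-level quantizers for discrete memoryless channels.

Polylogarithmic approximations are known when all the vectors have the same norm, and also when the loss is replaced by the total impurity. We show that the general problem is far harder than these two variants. It is NP-hard to approximate within $(\log n)^c$ for every constant $c$, and it has no $2^{(\log n)^{1-\varepsilon}}$-approximation unless NP has quasi-polynomial time algorithms. If 3SAT requires time $2^{s^{\delta}}$ on formulas of size $s$, for some $\delta>0$, then it has no $n^{\gamma}$-approximation for some $\gamma>0$. Under the same assumption, the ratio achievable in a fixed dimension $d$ is at least $2^{\Omega(d)}$, so there is no approximation scheme for channels with a fixed input alphabet. All these bounds hold for symmetric channels with uniform input. We complement them with an algorithm that is an $O(L\log d)$-approximation, and that comes within a factor $O(\log d)$ of the optimal $L$-partition if it may use $2L$ groups.
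\end{abstract}

\section{Introduction}
Many data sets are collections of frequency counts: the occurrences of a word in each class of documents, the examples of each class that take a given value of an attribute, or the probabilities with which the inputs of a channel produce a given output. Such a collection is compressed by merging similar items. A merge discards information about the underlying class, and the quality of a clustering is measured by the amount discarded. This criterion underlies distributional word clustering \cite{DMK03}, the quantization of channel outputs \cite{KY14} and the construction of polar codes \cite{TV13}. How closely an efficient algorithm can approach its optimum is the subject of this paper.

\medskip
\noindent
{\bf Problem Description.}
The entropy impurity of a non-null vector $\vvec$ with non-negative coordinates is
$$I_{Ent}(\vvec)=\sum_{x} v_x\log\frac{\|\vvec\|_1}{v_x}.$$
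The input consists of a collection $V$ of $n$ non-null vectors in $\N^d$, written in binary, and an integer $L$. We look for a partition ${\cal P}$ of $V$ into at most $L$ groups that minimizes the \emph{loss}
$$\Delta({\cal P})=\sum_{G\in{\cal P}} I_{Ent}\Big(\sum_{\vvec\in G}\vvec\Big)-\sum_{\vvec\in V}I_{Ent}(\vvec).$$
We call this the {\sc Partition with Minimum Information Loss Problem} (\PMILP). Divided by the sum of all its entries, $V$ is the joint distribution of a channel input $X$ (the coordinate) and a channel output $Y$ (the vector). If $Z$ is the group of $Y$, then $\Delta({\cal P})$ is proportional to $I(X;Y)-I(X;Z)$. Equivalently, \PMILP{} is the $L$-means problem for weighted distributions under the Kullback--Leibler (KL) divergence.

Polylogarithmic approximations are known for two easier variants. Chaudhuri and McGregor \cite{CM08} approximate the loss within $O(\log n)$ when all the vectors have the same norm. Cicalese and Laber \cite{CL18} allow arbitrary norms and obtain the ratio $O(\log^2\min\{d,L\})$, but for the total impurity, that is, without subtracting the second sum. They point out that the first result has the more demanding objective and the second the more general input. Quantizer design calls for both, since its objective is the loss and the outputs of a channel can have very different probabilities. The two results suggest that \PMILP{} should also have a polylogarithmic approximation. We prove that it does not.

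\medskip
\noindent
{\bf Our Results and Techniques.}
Our main result (Theorem \ref{thm:main}) is that no polynomial time algorithm approximates \PMILP{} within
\begin{itemize}
\item $(\log n)^c$, for any constant $c$, unless $\mathrm P=\mathrm{NP}$;
\item $2^{(\log n)^{1-\varepsilon}}$, for any $\varepsilon>0$, unless NP has quasi-polynomial time algorithms;
\item $n^{\gamma}$, for some $\gamma>0$, unless 3SAT can be solved in time $2^{O(s^\delta)}$ for every $\delta>0$.
\end{itemize}
Under the last assumption we also prove that, for every sufficiently large fixed $d$, no ratio better than $2^{\Omega(d)}$ is achievable in dimension $d$ (Theorem \ref{thm:fixed}). In comparison, the problem is solvable exactly for $d=2$ \cite{KY14}, and Euclidean $k$-means has an approximation scheme in every fixed dimension \cite{CKM19,FRS19}. All our hard instances are symmetric channels with uniform input.

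On the positive side, for every $t\ge 0$ we compute a partition into at most $L+t$ groups whose loss is within a factor $O\big((1+\frac{L}{t+1})\log d\big)$ of the best loss with $L$ groups (Theorem \ref{thm:algo}). The case $t=0$ shows that, for $d\le n$, the best ratio achievable in polynomial time is $n^{\Theta(1)}$ under our last assumption. The case $t=L$ shows that one more bit at the output of the quantizer brings the ratio down to $O(\log d)$. On the other hand, $L^{1-\varepsilon}$ additional groups do not remove the hardness (Corollary \ref{cor:extra}).

The lower bounds come from one reduction. Given a set system with $m$ sets and cover number $\sigma$, and an integer $D$, it builds an instance whose optimal loss is proportional to $\sigma^D$, up to an absolute constant. The instance is organized as an $m$-ary tree of depth $D$. Each node other than the root holds one center in place, and no center is left over. The center of a node has two useful positions. In the low position it serves some test vectors of the node itself. In the high position it can serve tests of the parent, but then the node must pass its own tests to its children, and the children in high position must form a set cover. The root has no center, so this requirement propagates to at least $\sigma^D$ leaves, each of which pays a constant. What makes the construction possible is that the KL divergence charges only the logarithm of a probability that is too small. Thus a vector can be nearly indifferent to a probability at one scale and intolerant of it at a much smaller scale.

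The reduction uses vectors of very different norms, and this is necessary in view of \cite{CM08} (see Remark \ref{rem:size}). Our lower bounds do not apply to either of the two variants above.

\medskip
\noindent
{\bf Related Work.}
Ackermann, Bl\"omer and Scholz \cite{ABS11} proved that KL clustering is NP-hard. Cicalese and Laber \cite{CL21} proved that it is APX-hard, even for equal norms and for the total impurity. To our knowledge, this is the strongest published inapproximability result for \PMILP. They ask whether the two variants have constant factor approximations. Approximation schemes are known when $L$ is fixed and all probabilities are bounded away from zero \cite{ABS10}. If the entropy is replaced by the Gini impurity, the loss becomes the weighted Euclidean $k$-means objective \cite{LM19}.

In information theory, much of the work on quantizers bounds the information lost or retained in the worst case, in terms of the alphabet sizes and of $I(X;Y)$ \cite{KT19,BNOP21}. These bounds do not compare a quantizer with the best one for the given channel. Bruno and Vaccaro \cite{BV26} recently proved NP-hardness, with inverse polynomial additive error, for the information bottleneck, in which $I(Y;Z)$ is constrained instead of the number of groups.

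Several of our ingredients have well known sources. Amplifying a gap by composing an instance with itself goes back at least to \cite{ABSS97,KMR97}, and recursive constructions on trees are used in \cite{HK03}. Our set systems are derived from the PCP of Moshkovitz and Raz \cite{MR10} by a variant of the reductions in \cite{LY94,CCK17}. The hardness of set cover in terms of the number of sets was studied by Nelson \cite{Nel07}. The encoding used in fixed dimension is in the spirit of the bounds on the dimension of partial orders of bounded degree \cite{FK86}. Our algorithm combines the filtering technique of Lin and Vitter \cite{LV92} with a comparison between the KL and Hellinger distances, an idea brought to this problem in \cite{CM08}.

Our strongest assumption says that 3SAT has positive power index, in the terminology of Stearns and Hunt \cite{SH90}. It is implied by their Satisfiability Hypothesis, and it is not affected by the recent refutation of the Exponential Time Hypothesis; see \cite{MIT26}.

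\section{Preliminaries}
Logarithms are in base $2$, $\|\cdot\|$ is the $\ell_1$ norm, and inequalities between vectors are meant coordinate-wise. We write $\evec_x$ for the unit vectors, $\onevec$ for the all-ones vector, and $\bar\vvec=\vvec/\|\vvec\|$. A \emph{distribution} is a non-negative vector of norm $1$. For distributions $\pvec$ and $\qvec$ we let $\KL(\pvec\|\qvec)=\sum_x p_x\log(p_x/q_x)$. We will use Pinsker's inequality in the form
$$\|\pvec-\qvec\|^2\le 2\,\KL(\pvec\|\qvec).$$

The minimum loss of a partition of $V$ into at most $L$ groups is denoted by $\OPT(V,L)$. Multiplying all the vectors by the same number multiplies all losses by that number, so our reductions may use dyadic rational entries. The loss of a given partition can be evaluated to any polynomial number of bits in polynomial time. An instance is \emph{symmetric} if the multiset $V$ is invariant under the cyclic shift of the coordinates. The corresponding channel is then symmetric, and its input is uniform.

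The cost of serving a vector $\vvec$ by a distribution $\qvec$, which we call a \emph{center}, is
$$\cost(\vvec,\qvec)=\|\vvec\|\,\KL(\bar\vvec\|\qvec).$$
The following fact is standard \cite{BMDG05}.

\begin{prop}\label{prop:centers}
Let $G$ be a group with sum $\uvec$. Its loss $\Delta(G)=I_{Ent}(\uvec)-\sum_{\vvec\in G}I_{Ent}(\vvec)$ is the minimum of $\sum_{\vvec\in G}\cost(\vvec,\qvec)$ over all centers $\qvec$, and the minimum is attained at the centroid $\bar\uvec$. Consequently,
$$\OPT(V,L)=\min_{|C|\le L}\ \sum_{\vvec\in V}\ \min_{\qvec\in C}\cost(\vvec,\qvec).$$
\end{prop}
\begin{proof}
Expanding the definitions gives $\sum_{\vvec\in G}\cost(\vvec,\qvec)=\Delta(G)+\|\uvec\|\,\KL(\bar\uvec\|\qvec)$.
\end{proof}

\subsection{Set systems and their encodings}
A \emph{set system} consists of $m\ge2$ sets $S_1,\dots,S_m$ whose union is a non-empty universe $U$. Its \emph{cover number} $\sigma$ is the least number of these sets whose union is $U$. The next lemma, proved in Appendix \ref{app:setcover}, follows from the theorem of Moshkovitz and Raz by a standard argument. Its point is that the number of sets stays polynomial even when the gap is polynomial.

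\begin{lemma}\label{lem:setcover}
There are an integer $c_0\ge1$ and a constant $\theta_0>0$ with the following property. Given a 3CNF formula of sufficiently large size $s$ and an integer $2\le g\le s^{\theta_0}$, one can compute in time $s^{O(1)}2^{O(g^{c_0})}$ a set system and an integer $\sigma_0\ge1$ such that
\begin{itemize}
\item[(i)] $m\le s^{c_0}$ and $|U|\le s^{c_0}2^{g^{c_0}}$;
\item[(ii)] every set has at most $2^{g^{c_0}}$ elements, and every element is in at most $2^{g^{c_0}}$ sets;
\item[(iii)] $\sigma\le\sigma_0$ if the formula is satisfiable, and $\sigma\ge g\sigma_0$ otherwise.
\end{itemize}
\end{lemma}

Let $r,B\ge1$ be integers. An \emph{$(r,B)$-encoding} of a set system assigns vectors $\alpha^j,\beta^a\in\{0,\dots,B\}^r$ to the sets $S_j$ and to the elements $a\in U$, in such a way that the $\alpha^j$ are pairwise distinct and
$$a\in S_j\iff \alpha^j\le\beta^a .$$

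\begin{lemma}\label{lem:encoding}
Every set system has an $(m,1)$-encoding. If every set has at most $f$ elements and every element is in at most $f$ sets, then for every integer $t\ge1$ there is a $(2f^2t,\lceil m^{1/t}\rceil)$-encoding. Both can be computed in polynomial time.
\end{lemma}
\begin{proof}
In both cases we take $\beta^a=\sum_{j:\,a\in S_j}\alpha^j$. For the first encoding let $\alpha^j=\evec_j$.

For the second, color the sets greedily with $f^2$ colors so that intersecting sets receive different colors, and reserve $2t$ coordinates for each color. Let $B=\lceil m^{1/t}\rceil$ and let $j_1,\dots,j_t$ be the digits of $j-1$ in base $B$. The vector $\alpha^j$ equals $(1+j_1,B-j_1,\dots,1+j_t,B-j_t)$ on the coordinates of the color of $S_j$, and is zero elsewhere. The sets containing $a$ have different colors, so the entries of $\beta^a$ are at most $B$. If $\alpha^j\le\beta^a$, then $a$ lies in a set $S_{j'}$ of the same color as $S_j$, and $\alpha^j\le\alpha^{j'}$. This forces all the digits to agree, so $j=j'$. The converse is clear.
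\end{proof}

\section{Handling vectors of very different norms}\label{sec:requests}
In this section we introduce a family of vectors whose costs behave almost like hard constraints on the center that serves them. Fix a power of two $Q\ge\max\{16,d\}$ and define the scales
$$\omega(\ell)=2^{-Q^{\ell}}.$$
Since $\omega(\ell+1)=\omega(\ell)^Q$, for every $\ell\ge1$ we have
\begin{equation}\label{eq:scales}
\omega(\ell)\le Q^{-3}\qquad\mbox{and}\qquad Q\,\omega(\ell+1)^{1/3}\le\omega(\ell)^2 .
\end{equation}
All the comparisons between scales made below follow from (\ref{eq:scales}).

A \emph{request} is specified by a distribution $\yvec$, its \emph{site}; an integer $\ell\ge1$, its \emph{precision}; and a set $X$ of coordinates on which $\yvec$ vanishes, its \emph{demands}. Each demand $x\in X$ has an integer \emph{order} $\lambda_x>\ell$. We identify the request with the vector
$$\vvec=\frac{\yvec}{\omega(\ell)}+\sum_{x\in X}Q^{-\lambda_x}\evec_x ,$$
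and we define its \emph{price} at a center $\qvec$ by
$$\price(\vvec,\qvec)=\frac{\KL(\yvec\|\qvec)}{\omega(\ell)}+\sum_{x\in X}Q^{-\lambda_x}\log\frac1{q_x}.$$

\begin{lemma}\label{lem:price}
For every request $\vvec$ there is a number $0\le\epsilon(\vvec)\le 2d/Q$ such that $\cost(\vvec,\qvec)=\price(\vvec,\qvec)-\epsilon(\vvec)$ for all centers $\qvec$.
\end{lemma}
\begin{proof}
Let $W=1/\omega(\ell)$, $\mu_x=Q^{-\lambda_x}$ and $w=\|\vvec\|=W+\sum_{x\in X}\mu_x\le 2W$. Since $\yvec$ vanishes on $X$, the sum $\cost(\vvec,\qvec)=\sum_x v_x\log\frac{v_x}{wq_x}$ equals $\price(\vvec,\qvec)-\epsilon(\vvec)$, where
$$\epsilon(\vvec)=W\log\frac wW+\sum_{x\in X}\mu_x\log\frac{w}{\mu_x}\ge0 .$$
Using $W\log(w/W)\le(w-W)\log e$ and $w\le2W$, we get
$$\epsilon(\vvec)\le\sum_{x\in X}Q^{-\lambda_x}\big(3+Q^\ell+\lambda_x\log Q\big).$$
As $\lambda_x\ge\ell+1\ge2$ and $Q\ge16$, both $Q^\ell$ and $3+\lambda_x\log Q$ are at most $Q^{\lambda_x-1}$. Hence each summand is at most $2/Q$.
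\end{proof}

Informally, a request asks for a center that is close to its site at scale $\omega(\ell)$ and that has probability at least $\omega(\lambda_x)$ on each demand $x$. The next lemma makes this precise.

\begin{lemma}\label{lem:request}
Let $\vvec$ be a request as above and let $\qvec$ be a center.
\begin{itemize}
\item[(i)] If $\qvec\ge(1-\omega(\ell)^2)\yvec$ and $q_x\ge\omega(\lambda_x-1)^2$ for all $x\in X$, then $\price(\vvec,\qvec)\le 2d/Q$.
\item[(ii)] If $\price(\vvec,\qvec)\le Q/2$, then $\|\qvec-\yvec\|\le\omega(\ell)^{1/3}$ and $q_x\ge\omega(\lambda_x+1)^{1/2}$ for all $x\in X$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), we have $\KL(\yvec\|\qvec)\le-\log(1-\omega(\ell)^2)\le2\omega(\ell)^2$, so the first term of the price is at most $2\omega(\ell)\le2/Q$. Each of the at most $d-1$ demands contributes at most $Q^{-\lambda_x}\cdot2Q^{\lambda_x-1}=2/Q$.

For (ii), all the terms of the price are non-negative, so each is at most $Q/2$. For the first term, Pinsker's inequality gives $\|\qvec-\yvec\|^2\le Q\,\omega(\ell)\le\omega(\ell)^{2/3}$. For the others we get $\log(1/q_x)\le Q^{\lambda_x+1}/2$.
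\end{proof}

\section{The powering reduction}\label{sec:powering}
Fix a set system with an $(r,B)$-encoding, an integer $D\ge1$ and a dimension $d\ge rD+2$. Let $Q$ be the least power of two with
$$Q\ge 24\,d\,(|U|+4)\,m^D,\qquad\mbox{and let}\qquad h_i=(2B+10)\,i\quad (0\le i\le D).$$
We use a coordinate called $0$, a coordinate called $z$, and coordinates $(i,x)$ for $0\le i<D$ and $1\le x\le r$. Any remaining coordinates are zero in all the requests. We write $z(\qvec)$ for the coordinate $z$ of $\qvec$.

\medskip
\noindent
{\bf The sites.}
Consider the complete $m$-ary tree of depth $D$, in which the children of a node $\nu$ are denoted by $\nu 1,\dots,\nu m$. The site of the root is $\evec_0$. If $\nu$ has depth $i<D$, the site of its child $\nu j$ is
$$\yvec_{\nu j}=\yvec_\nu+\sum_{x=1}^r\omega(h_i+7+2\alpha^j_x)\,\big(\evec_{(i,x)}-\evec_0\big).$$
Every site is a distribution with mass at least $1-d\,\omega(7)\ge 7/8$ on coordinate $0$. A site of depth $i$ vanishes on $z$ and on all the coordinates $(t,x)$ with $t\ge i$.

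\begin{lemma}\label{lem:sites}
Let $\nu$ be a node of depth $i$.
\begin{itemize}
\item[(i)] If $i<D$, then $\|\yvec_{\nu j}-\yvec_\nu\|\le\omega(h_i+6)$ and $\yvec_{\nu j}\ge(1-\omega(h_i+6))\,\yvec_\nu$ for every $j$.
\item[(ii)] If $\nu'\ne\nu$ also has depth $i$, then no center is within distance $\omega(h_i)$ of both $\yvec_\nu$ and $\yvec_{\nu'}$.
\end{itemize}
\end{lemma}
\begin{proof}
Passing from $\yvec_\nu$ to $\yvec_{\nu j}$ moves a mass of at most $r\,\omega(h_i+7)\le\omega(h_i+6)/2$ away from coordinate $0$, which holds more than $1/2$. This gives (i).

For (ii), let $t<i$ be the depth at which the paths to $\nu$ and $\nu'$ split, through the children $j\ne j'$, and choose $x$ with $\alpha^j_x\ne\alpha^{j'}_x$. On coordinate $(t,x)$ the two sites have the values $\omega(h_t+7+2\alpha^j_x)$ and $\omega(h_t+7+2\alpha^{j'}_x)$. These differ by at least half of the larger one, hence by at least $\frac12\omega(h_t+7+2B)\ge\frac12\omega(h_i-3)>2\omega(h_i)$.
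\end{proof}

\noindent
{\bf The requests.}
The collection $V$ contains the following requests for each node $\nu$. All of them have site $\yvec_\nu$, and $i$ is the depth of $\nu$.
\begin{itemize}
\item If $i\ge1$, an \emph{anchor}. It has precision $h_i+1$ and a demand on $z$ of order $h_i+7$.
\item If $i<D$, a \emph{test} for each element $a\in U$. It has precision $h_i+5$, a demand on $z$ of order $h_{i+1}+3$, and for each $x=1,\dots,r$ a demand on $(i,x)$ of order $h_i+8+2\beta^a_x$.
\item If $i=D$, a \emph{toll}. It has precision $h_D+5$ and a demand on $z$ of order $h_D+9$.
\item If $i=D$, a \emph{ballast}. It has precision $h_D+9$ and no demands.
\end{itemize}
Let $L_0$ be the number of anchors plus the number of ballasts. The tree has at most $2m^D$ nodes besides the root, and at most $m^D$ internal nodes. Therefore $L_0\le3m^D$ and $|V|\le(|U|+4)m^D$, and so
\begin{equation}\label{eq:error}
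|V|\cdot\frac{2d}{Q}\le\frac1{12}.
\end{equation}

\subsection{Analysis of the reduction: the upper bound}

\begin{lemma}\label{lem:upper}
$\OPT(V,L_0)\le3\sigma^D$.
\end{lemma}
\begin{proof}
Let $J$ be the set of indices of a minimum cover. The root is \emph{active}, and a child $\nu j$ is active if $\nu$ is active and $j\in J$. There are $\sigma^D$ active leaves. For each node $\nu$ of depth $i\ge1$ we open the center
$$\qvec_\nu=\begin{cases}
(1-\omega(h_i+2))\,\yvec_\nu+\omega(h_i+2)\,\evec_z & \mbox{if $\nu$ is active,}\\[2pt]
(1-\omega(h_i+6))\,\yvec_\nu+\omega(h_i+6)\,\onevec/d & \mbox{otherwise.}
\end{cases}$$
For each leaf $\nu$ we also open $\bvec_\nu=(1-\omega(h_D+9)^2)\,\yvec_\nu+\omega(h_D+9)^2\,\evec_z$. This makes $L_0$ centers. We check that every request, except for the tolls of the active leaves, satisfies the hypothesis of Lemma \ref{lem:request}(i) with one of them.

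The ballast of a leaf $\nu$ satisfies it with $\bvec_\nu$, and the anchor of an active node $\nu$ satisfies it with $\qvec_\nu$.

Let $\nu$ be an inactive node of depth $i$. Then $\qvec_\nu\ge(1-\omega(h_i+5)^2)\yvec_\nu$, and every coordinate of $\qvec_\nu$ is at least $\omega(h_i+6)/d\ge\omega(h_i+6)^2$. The anchor, the tests and the toll of $\nu$ have precision at most $h_i+5$ and orders at least $h_i+7$. Thus $\qvec_\nu$ serves all of them.

Finally, let $\nu$ be an active node of depth $i<D$ and consider its test for $a$. Choose $j\in J$ with $a\in S_j$, so that $\nu j$ is active and $\alpha^j\le\beta^a$. By Lemma \ref{lem:sites}(i),
$$\qvec_{\nu j}\ge(1-\omega(h_{i+1}+2))(1-\omega(h_i+6))\,\yvec_\nu\ge(1-\omega(h_i+5)^2)\,\yvec_\nu .$$
The demand on $z$ is met because $z(\qvec_{\nu j})=\omega(h_{i+1}+2)$. The demand on $(i,x)$ is met because this coordinate of $\qvec_{\nu j}$ is at least $\frac12\omega(h_i+7+2\alpha^j_x)\ge\omega(h_i+7+2\beta^a_x)^2$.

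The toll of an active leaf $\nu$ is served by $\bvec_\nu$. The first term of its price is at most $2/Q$, as in Lemma \ref{lem:request}(i), and its demand contributes $Q^{-(h_D+9)}\cdot 2Q^{h_D+9}=2$. By (\ref{eq:error}), the total price is at most $2\sigma^D+1/12$. The claim follows from Lemma \ref{lem:price} and Proposition \ref{prop:centers}.
\end{proof}

\subsection{Analysis of the reduction: the lower bound}
Throughout this subsection, $C$ is a set of at most $L_0$ centers such that every request of $V$ has price at most $Q/2$ at some center of $C$. Each request is served by a center of $C$ of minimum price, so Lemma \ref{lem:request}(ii) applies to it. Let $\qvec_\nu$ be the center that serves the anchor of $\nu$, and let $\bvec_\nu$ be the center that serves the ballast of a leaf $\nu$. Since all sites vanish on $z$, for a node $\nu$ of depth $i\ge1$ we have
\begin{equation}\label{eq:anchor}
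\|\qvec_\nu-\yvec_\nu\|<\omega(h_i)\qquad\mbox{and}\qquad\omega(h_i+8)<z(\qvec_\nu)<\omega(h_i),
\end{equation}
and for a leaf $\nu$ we have
\begin{equation}\label{eq:ballast}
z(\bvec_\nu)\le\|\bvec_\nu-\yvec_\nu\|\le\omega(h_D+9)^{1/3}<\omega(h_D+8).
\end{equation}
We first show that there are no spare centers.

\begin{lemma}\label{lem:rigid}
The centers $\qvec_\nu$ and $\bvec_\nu$ are pairwise distinct. Hence $|C|=L_0$, and $C$ contains no other center.
\end{lemma}
\begin{proof}
The ranges of $z(\qvec_\nu)$ in (\ref{eq:anchor}) are disjoint for different depths, and they all lie above the range in (\ref{eq:ballast}). Two anchor centers of the same depth, or two ballast centers, are distinct by Lemma \ref{lem:sites}(ii).
\end{proof}

We say that a node $\nu$ of depth $i$ is \emph{raised} if it is the root or if $z(\qvec_\nu)>\omega(h_i+4)$.

\begin{lemma}\label{lem:cover}
If $\nu$ is a raised internal node, then the sets $S_j$ for which $\nu j$ is raised cover $U$.
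\end{lemma}
\begin{proof}
Let $i$ be the depth of $\nu$, let $a\in U$, and let $\qvec$ be the center that serves the test of $\nu$ for $a$. By Lemma \ref{lem:request}(ii),
\begin{equation}\label{eq:test}
\|\qvec-\yvec_\nu\|<\omega(h_i+4)\qquad\mbox{and}\qquad\omega(h_{i+1}+4)<z(\qvec)<\omega(h_i+4).
\end{equation}
Comparing this range of $z(\qvec)$ with (\ref{eq:anchor}) and (\ref{eq:ballast}), and using Lemma \ref{lem:rigid}, we see that $\qvec$ is the anchor center of a node of depth $i$ or $i+1$.

Suppose that $\qvec=\qvec_{\nu'}$ with $\nu'$ of depth $i$; in particular $i\ge1$. Then $\qvec$ is within distance $\omega(h_i)$ of both $\yvec_\nu$ and $\yvec_{\nu'}$, so $\nu'=\nu$ by Lemma \ref{lem:sites}(ii). But $\nu$ is raised, which contradicts the upper bound on $z(\qvec)$ in (\ref{eq:test}).

Therefore $\qvec=\qvec_{\nu' j}$ for some node $\nu'$ of depth $i$ and some $j$. By (\ref{eq:anchor}) and Lemma \ref{lem:sites}(i),
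$$\|\qvec-\yvec_{\nu'}\|<\omega(h_{i+1})+\omega(h_i+6)<\omega(h_i),$$
so again $\nu'=\nu$. The lower bound on $z(\qvec)$ in (\ref{eq:test}) says that $\nu j$ is raised.

It remains to show that $a\in S_j$. Otherwise $\alpha^j_x\ge\beta^a_x+1$ for some $x$. Let $\lambda=h_i+8+2\beta^a_x$ be the order of the demand of the test on $(i,x)$. Then $h_i+7+2\alpha^j_x\ge\lambda+1$ and $h_{i+1}\ge\lambda+1$. Since $\qvec$ is within distance $\omega(h_{i+1})$ of $\yvec_{\nu j}$,
$$q_{(i,x)}\le\omega(h_i+7+2\alpha^j_x)+\omega(h_{i+1})\le2\,\omega(\lambda+1)<\omega(\lambda+1)^{1/2}.$$
This contradicts Lemma \ref{lem:request}(ii).
\end{proof}

\begin{lemma}\label{lem:toll}
The toll of every raised leaf is served at price at least $1/3$.
\end{lemma}
\begin{proof}
Let $\qvec$ serve the toll of a raised leaf $\nu$. Then $z(\qvec)\le\|\qvec-\yvec_\nu\|<\omega(h_D+4)$. By (\ref{eq:anchor}), $\qvec$ is not the anchor center of a node of depth less than $D$. It is not $\qvec_\nu$, because $\nu$ is raised. It is not the anchor center of another leaf, by Lemma \ref{lem:sites}(ii). Hence it is a ballast center, and $z(\qvec)\le\omega(h_D+9)^{1/3}$ by (\ref{eq:ballast}). The demand of the toll then contributes at least $Q^{-(h_D+9)}\cdot Q^{h_D+9}/3=1/3$.
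\end{proof}

Putting these lemmas together we obtain the lower bound.

\begin{lemma}\label{lem:lower}
$\OPT(V,L_0)\ge\sigma^D/4$ and $\OPT(V,L_0-1)>Q/3$.
\end{lemma}
\begin{proof}
Take any set of at most $L_0$ centers. If its total price is at most $Q/2$, then Lemmas \ref{lem:rigid}--\ref{lem:toll} apply to it. So it has exactly $L_0$ centers, and every raised internal node has at least $\sigma$ raised children. The root is raised, so there are at least $\sigma^D$ raised leaves, and the total price is at least $\sigma^D/3$. The last bound also holds when the total price exceeds $Q/2$, since $Q\ge m^D\ge\sigma^D$. By Lemma \ref{lem:price} and (\ref{eq:error}), the total cost is at least the total price minus $1/12$. Both claims now follow from Proposition \ref{prop:centers}.
\end{proof}

\subsection{Making the instance symmetric}
Order the $d$ coordinates cyclically, and let $V^\circ$ be the union of the $d$ cyclic shifts of $V$, which we call \emph{copies}. Let $L=dL_0$. Besides making the instance symmetric, this step makes the lower bound robust to some additional groups.

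\begin{theorem}\label{thm:powering}
Given a set system with an $(r,B)$-encoding, and integers $D\ge1$ and $d\ge rD+2$, one can compute in time $(d\,|U|\,m^D)^{O(BD)}$ a symmetric instance $(V^\circ,L)$ of dimension $d$, with at most $d(|U|+4)m^D$ vectors and $L\le3dm^D$, such that
$$\OPT(V^\circ,L)\le3d\,\sigma^D\qquad\mbox{and}\qquad\OPT\big(V^\circ,L+\lfloor d/2\rfloor\big)\ge\frac{d\,\sigma^D}{8}.$$
\end{theorem}
\begin{proof}
All the entries are dyadic rationals with $O(Q^{h_D+9})=Q^{O(BD)}$ bits, which gives the running time. The upper bound follows by applying Lemma \ref{lem:upper} to each copy.

For the lower bound, consider a partition into at most $L+\lfloor d/2\rfloor$ groups. Since $Q/3\ge d\sigma^D$, we may assume that its loss is at most $Q/3$. Every $\vvec\in V$ has $\|\vvec\|\ge2^Q$ and $\bar v_0\ge3/4$. By Proposition \ref{prop:centers}, the cost of a vector at the centroid of its group is at most $Q/3$. By Pinsker's inequality, that centroid is then at distance less than $1/4$ from the normalized vector. So the centroid has mass greater than $1/2$ on the coordinate that plays the role of $0$ in the copy of the vector. It follows that no group contains vectors from two different copies.

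By the second claim of Lemma \ref{lem:lower}, every copy is split into at least $L_0$ groups. Hence at most $d/2$ copies are split into more than $L_0$ groups. By the first claim, each of the remaining copies contributes at least $\sigma^D/4$ to the loss.
\end{proof}

\section{Hardness of approximating \PMILP}
We now apply Theorem \ref{thm:powering} to the set system that Lemma \ref{lem:setcover} produces from a formula of size $s$. If the formula is satisfiable, then $L$ groups achieve loss at most $3d\sigma_0^D$. If it is not, then even $L+\lfloor d/2\rfloor$ groups have loss at least $d\,g^D\sigma_0^D/8$. Thus
\begin{equation}\label{eq:gap}
\mbox{an algorithm with ratio at most } g^D/48 \mbox{ on this instance decides satisfiability.}
\end{equation}
In all our choices of parameters we will have $2^{g^{c_0}}\le s^D$ and $\log d=O(D\log s)$. Then the number $n$ of vectors, and the time $T$ needed to build the instance and to run a polynomial time algorithm on it, satisfy
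\begin{equation}\label{eq:size}
\log n=O(D\log s)\qquad\mbox{and}\qquad\log T=O(BD^2\log s).
\end{equation}
We are ready for the main theorem.

\begin{theorem}\label{thm:main}
The following statements hold for \PMILP, even when it is restricted to symmetric instances.
\begin{itemize}
\item[(i)] For every $c>0$, it is NP-hard to approximate within $(\log n)^c$.
\item[(ii)] For every $\varepsilon\in(0,1)$, a polynomial time $2^{(\log n)^{1-\varepsilon}}$-approximation implies that 3SAT can be solved in time $2^{(\log s)^{O(1)}}$.
\item[(iii)] There is an absolute constant $\gamma>0$ such that, for every $\delta\in(0,1]$, a polynomial time $n^{\gamma\delta}$-approximation implies that 3SAT can be solved in time $2^{O(s^\delta)}$. This holds even for instances of dimension $d=(\log n)^{O(1/\delta)}$.
\end{itemize}
\end{theorem}
\begin{proof}
We use the $(m,1)$-encoding of Lemma \ref{lem:encoding}, so $B=1$, and we take $d=mD+2$. We may assume that $s$ is large.

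For (i), let $g=\lfloor(\log s)^{1/c_0}\rfloor$ and let $D$ be the constant $\lceil c_0(c+1)\rceil$. By (\ref{eq:size}), $T$ is polynomial and $\log n=O(\log s)$. Since $g^D=\Omega((\log s)^{c+1})$, we have $(\log n)^c\le g^D/48$, and (\ref{eq:gap}) applies.

For (ii), let $g=2$ and $D=\lceil(\log s)^{1/\varepsilon}\rceil$. Then $T$ is quasi-polynomial and $\log n=O(D^{1+\varepsilon})$. Hence $(\log n)^{1-\varepsilon}=O(D^{1-\varepsilon^2})=o(D)$, and $2^{(\log n)^{1-\varepsilon}}\le2^D/48$.

For (iii), let $\theta=\delta\min\{\theta_0,1/(3c_0)\}$, $g=\lfloor s^\theta\rfloor$ and $D=g^{c_0}\le s^{\delta/3}$. Then $\log T=O(s^{2\delta/3}\log s)=O(s^\delta)$. Moreover $\log n\le c_1D\log s$ for an absolute constant $c_1$, and so
$$\log\frac{g^D}{48}\ge\frac\theta2\,D\log s\ge\frac{\theta}{2c_1}\log n .$$
Thus (\ref{eq:gap}) applies with $\gamma=\min\{\theta_0,1/(3c_0)\}/(2c_1)$. Finally, $n\ge m^D$ gives $\log n\ge D\ge s^\theta/2$, whereas $d=s^{O(1)}$. Hence $d=(\log n)^{O(1/\delta)}$.
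\end{proof}

\begin{corollary}\label{cor:extra}
Fix $\eta\in(0,1)$. Theorem \ref{thm:main} remains true for algorithms that may output $L+L^{1-\eta}$ groups and are compared with $\OPT(V,L)$. In (iii), the constant $\gamma$ now depends on $\eta$, and the bound on $d$ is dropped.
\end{corollary}
\begin{proof}
Repeat the previous proof with $d=(6m^D)^{\lceil1/\eta\rceil}\ge mD+2$. Then (\ref{eq:size}) holds with constants that depend on $\eta$. Since $L\le3dm^D$, we have $L^{1-\eta}\le d^{1-\eta}\cdot3m^D\le d/2$, so (\ref{eq:gap}) applies to these algorithms.
\end{proof}

The second encoding of Lemma \ref{lem:encoding} trades dimension for longer entries. This yields our result for fixed input alphabets.

\begin{theorem}\label{thm:fixed}
There is an absolute constant $K$ with the following property. Let $\delta\in(0,1]$ and fix a dimension $d\ge K/\delta$. If symmetric instances of \PMILP{} of dimension $d$ can be approximated within $2^{\delta d/K}$ in polynomial time, then 3SAT can be solved in time $2^{O(s^\delta)}$.
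\end{theorem}
\begin{proof}
Let $g=2$, so that the set system satisfies the hypothesis of Lemma \ref{lem:encoding} with the constant $f=2^{2^{c_0}}$. Let $K=96f^2c_0$ and $t=\lceil2c_0/\delta\rceil\le3c_0/\delta$. We obtain an $(r,B)$-encoding with $r=2f^2t\le K/(16\delta)$ and $B\le s^{\delta/2}+1$.

Take the constant $D=\lfloor(d-2)/r\rfloor\ge d/r-2$. By (\ref{eq:size}), $\log T=O(s^{\delta/2}\log s)=O(s^\delta)$. Since $d\ge16r$, we have
$$2^D/48\ge2^{d/r-8}\ge2^{d/(2r)}\ge2^{\delta d/K},$$
and (\ref{eq:gap}) applies.
\end{proof}

\begin{remark}\label{rem:size}
Our ratios are expressed in terms of the number of vectors, and running times in terms of the length $N$ of the input. The entries have polynomially many bits in Theorem \ref{thm:main}(i), and $n^{O(\log n)}$ bits in (ii) and (iii). The proof of (ii) has $\log N=O(D^{2+\varepsilon})$, so it also rules out the ratio $2^{(\log N)^{1/2-\varepsilon}}$. Long entries cannot be avoided: applying the algorithm of \cite{CM08} to $\|\vvec\|$ copies of each $\bar\vvec$ gives the ratio $O(\log\sum_{\vvec\in V}\|\vvec\|)$. Also, in our instances $\sum_{\vvec}I_{Ent}(\vvec)$ is far larger than the optimal loss. This is why they are easy for the total impurity objective of \cite{CL18}.
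\end{remark}

\section{An $O(\log d)$-approximation with additional groups}
The reduction depends on the absence of spare centers. In this section we show that a constant fraction of spare centers makes the problem much easier. We assume $d\ge2$.

\subsection{Our Tools}
Let $\He(\pvec,\qvec)=\sum_x(\sqrt{p_x}-\sqrt{q_x})^2$ be the squared Hellinger distance. Its square root is a metric, and it satisfies the standard bounds $\He(\pvec,\qvec)\le2$ and $\He(\pvec,\qvec)\le(\ln2)\,\KL(\pvec\|\qvec)$. Let $\Lambda=21+4\lceil\log d\rceil$. For distributions $\pvec,\qvec$ and a number $\tau>0$ we define
$$\psi(\pvec,\qvec)=\KL(\pvec\|\qvec)+\Lambda\,\He(\pvec,\qvec)\qquad\mbox{and}\qquad\pvec[\tau]=\frac{\pvec+\tau\onevec/d}{1+\tau}.$$
The next lemma, proved in Appendix \ref{app:smooth}, takes the place of the triangle inequality. It says that the smoothed point $\pvec[\tau]$ can substitute for every center near $\pvec$.

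\begin{lemma}\label{lem:smooth}
If $\He(\pvec,\cvec)\le\tau$, then $\psi(\rvec,\pvec[\tau])\le6\,\psi(\rvec,\cvec)+12\Lambda\tau$ for every distribution $\rvec$.
\end{lemma}

\subsection{The approximation algorithm}
The input is an instance $(V,L)$ and an integer $t\ge0$. If there are at most $L$ distinct normalized vectors, we group equal ones together, at zero loss.

Otherwise let $S=\sum_{\vvec\in V}\|\vvec\|$. Some optimal group contains vectors $\vvec,\vvec'$ with $\bar\vvec\ne\bar\vvec'$. These distributions differ by at least $1/S^2$ in some coordinate, so $\He(\bar\vvec,\bar\vvec')\ge1/(4S^4)$. Since both vectors have norm at least $1$, the loss of that group is at least $\He(\bar\vvec,\bar\vvec')/2\ge1/(8S^4)$. Let $\tau_0$ be the largest power of two not exceeding $1/(8S^5)$, so that
\begin{equation}\label{eq:tau}
S\tau_0\le\OPT(V,L).
\end{equation}
The algorithm proceeds as follows.
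\begin{enumerate}
\item Let ${\cal C}$ be the set of candidate centers $\bar\vvec[\tau]$ with $\vvec\in V$ and $\tau\in\{\tau_0,2\tau_0,4\tau_0,\dots,2\}$. For $\vvec\in V$ and $\cvec\in{\cal C}$, compute a rational number $\tilde\psi_{\vvec\cvec}$ with $\psi(\bar\vvec,\cvec)<\tilde\psi_{\vvec\cvec}\le\psi(\bar\vvec,\cvec)+\tau_0$.
\item Solve the linear program
$$\min\sum_{\vvec}\|\vvec\|\sum_{\cvec}\tilde\psi_{\vvec\cvec}\,\xi_{\vvec\cvec}\quad\mbox{subject to}\quad\sum_\cvec\xi_{\vvec\cvec}=1,\quad0\le\xi_{\vvec\cvec}\le\zeta_\cvec,\quad\sum_\cvec\zeta_\cvec\le L .$$
\item Let $\kappa=1+L/(t+1)$. For each $\vvec$, let $R_\vvec=\kappa\sum_\cvec\tilde\psi_{\vvec\cvec}\,\xi_{\vvec\cvec}$ and $N_\vvec=\{\cvec\in{\cal C}:\tilde\psi_{\vvec\cvec}\le R_\vvec\}$.
\item Scan the vectors by non-decreasing $R_\vvec$. If $N_\vvec$ meets $N_{\vvec'}$ for a previous leader $\vvec'$, put $\vvec$ in the group of one such $\vvec'$. Otherwise make $\vvec$ the leader of a new group.
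\end{enumerate}
There are $O(n\log S)$ candidates, so all the steps take polynomial time.

\begin{lemma}\label{lem:lp}
The value of the linear program is at most $43\Lambda\,\OPT(V,L)$.
\end{lemma}
\begin{proof}
Let $G$ be a group of an optimal partition, with centroid $\cvec$ and weight $W=\sum_{\vvec\in G}\|\vvec\|$. Let $\rho=\frac1W\sum_{\vvec\in G}\|\vvec\|\,\He(\bar\vvec,\cvec)$. Then $\rho\le2$, and $W\rho\le\Delta(G)$ by Proposition \ref{prop:centers}. Choose $\uvec\in G$ with $\He(\bar\uvec,\cvec)\le\rho$, and let $\tau$ be the smallest value in Step 1 that is at least $\rho$. Thus $\tau\le2\rho+\tau_0$. By Lemma \ref{lem:smooth},
$$\sum_{\vvec\in G}\|\vvec\|\,\psi(\bar\vvec,\bar\uvec[\tau])\le6(1+\Lambda)\Delta(G)+12\Lambda W\tau\le(6+30\Lambda)\Delta(G)+12\Lambda W\tau_0 .$$
Assigning each group to its candidate $\bar\uvec[\tau]$ is a feasible solution. By (\ref{eq:tau}), its value is at most $(7+42\Lambda)\,\OPT(V,L)\le43\Lambda\,\OPT(V,L)$.
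\end{proof}

\begin{theorem}\label{thm:algo}
For every $t\ge0$, the algorithm returns in polynomial time a partition into at most $L+t$ groups whose loss is $O\big((1+\frac{L}{t+1})\log d\big)\cdot\OPT(V,L)$. In particular, \PMILP{} has an $O(L\log d)$-approximation, and $2L$ groups suffice for loss $O(\log d)\cdot\OPT(V,L)$.
\end{theorem}
\begin{proof}
By Markov's inequality, $\sum_{\cvec\in N_\vvec}\zeta_\cvec\ge\sum_{\cvec\in N_\vvec}\xi_{\vvec\cvec}>1-1/\kappa=L/(L+t+1)$ for every $\vvec$. The sets $N_{\vvec'}$ of the leaders are pairwise disjoint, so there are fewer than $L+t+1$ leaders.

Serve the group of a leader $\vvec'$ by the center $\bar\vvec'[\tau']$, where $\tau'=R_{\vvec'}/\Lambda>0$. If $\vvec$ is in this group, then $R_{\vvec'}\le R_\vvec$ and there is a candidate $\cvec\in N_\vvec\cap N_{\vvec'}$. We have $\He(\bar\vvec',\cvec)\le\psi(\bar\vvec',\cvec)/\Lambda\le\tau'$. Hence Lemma \ref{lem:smooth} gives
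$$\KL(\bar\vvec\,\|\,\bar\vvec'[\tau'])\le6\,\psi(\bar\vvec,\cvec)+12R_{\vvec'}\le18R_\vvec .$$
By Proposition \ref{prop:centers} and Lemma \ref{lem:lp}, the loss is at most $18\sum_\vvec\|\vvec\|R_\vvec\le18\cdot43\,\kappa\Lambda\,\OPT(V,L)$.
\end{proof}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:algo} do not determine the exponent of the best polynomial ratio. We also do not know whether, with exactly $L$ groups, a ratio depending only on $d$ can be achieved. By Theorem \ref{thm:fixed}, such a ratio would have to be at least exponential in $d$.
\end{remark}

\appendix

\section{The proof of Lemma \ref{lem:setcover}}\label{app:setcover}
A \emph{projection game} consists of a bipartite multigraph with sides $W_1$ and $W_2$, alphabets $\Sigma_1$ and $\Sigma_2$, and a map $f_e:\Sigma_1\to\Sigma_2$ for each edge $e$. A labeling assigns a symbol of $\Sigma_i$ to each vertex of $W_i$. It satisfies an edge $e=(w,w')$ if $f_e$ maps the label of $w$ to the label of $w'$. We use the main theorem of Moshkovitz and Raz in the following form.

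\begin{theorem}[\cite{MR10}; see also \cite{Mos15}]\label{thm:MR}
There is a constant $\theta_0>0$ such that, for $2\le g\le s^{\theta_0}$, a 3CNF formula of size $s$ can be reduced to a projection game with the following properties.
\begin{itemize}
\item The graph has size $s^{1+o(1)}g^{O(1)}$, and it is regular on each side, with degrees $g^{O(1)}$.
\item The alphabets satisfy $\log|\Sigma_1|\le g^{O(1)}$ and $|\Sigma_2|\le g^{O(1)}$.
\item If the formula is satisfiable, some labeling satisfies all the edges. Otherwise every labeling satisfies at most a $1/g$ fraction of them.
\end{itemize}
The reduction runs in time polynomial in the sizes of the graph and of the alphabets.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:setcover}]
Take the game of Theorem \ref{thm:MR} and let $\sigma_0=|W_2|$. The sets are indexed by the pairs in $W_2\times\Sigma_2$. For $w\in W_1$, let $\Gamma(w)$ be the set of pairs whose vertex is a neighbor of $w$. Each symbol $\xi\in\Sigma_1$ defines a \emph{trace} of $w$, namely
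$$\{(w',f_e(\xi)) : e=(w,w')\mbox{ is an edge}\}\subseteq\Gamma(w).$$
The elements are the pairs $(w,F)$ such that $F\subseteq\Gamma(w)$ contains no trace of $w$. The element $(w,F)$ belongs to the sets indexed by $\Gamma(w)\setminus F$, and there is at least one such set. Since $|\Gamma(w)|\le g^{O(1)}$ and the degrees are $g^{O(1)}$, properties (i) and (ii) and the running time hold for a suitable $c_0$.

A family $J\subseteq W_2\times\Sigma_2$ is a cover if and only if it contains a trace of every $w\in W_1$. Indeed, a trace of $w$ meets $\Gamma(w)\setminus F$ for every element $(w,F)$. Conversely, if $J$ contains no trace of $w$, then $(w,J\cap\Gamma(w))$ is an element that $J$ does not cover.

Thus a labeling that satisfies all the edges gives a cover of size $|W_2|$. Now let $J$ be any cover, and let $J_{w'}=\{\xi':(w',\xi')\in J\}$, which is non-empty for every $w'\in W_2$. Label each $w\in W_1$ with a symbol whose trace lies in $J$, and each $w'\in W_2$ with a uniformly random symbol of $J_{w'}$. An edge $(w,w')$ is satisfied with probability $1/|J_{w'}|$. By regularity and convexity, the expected fraction of satisfied edges is
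$$\frac1{|W_2|}\sum_{w'\in W_2}\frac1{|J_{w'}|}\ge\frac{|W_2|}{|J|}.$$
If the formula is not satisfiable, this is at most $1/g$, and so $|J|\ge g\sigma_0$.
\end{proof}

\section{The proof of Lemma \ref{lem:smooth}}\label{app:smooth}
\begin{proof}
Let $\qvec=\pvec[\tau]$. We first show that $\qvec\ge\cvec/(4d)$. The hypothesis gives $c_x\le(\sqrt{p_x}+\sqrt\tau)^2\le2(p_x+\tau)$. If $\tau\le1$, then $q_x\ge(p_x+\tau)/(2d)\ge c_x/(4d)$. If $\tau>1$, then $q_x\ge1/(2d)\ge c_x/(4d)$.

Next we show that
\begin{equation}\label{eq:dominate}
\KL(\rvec\|\qvec)\le\KL(\rvec\|\cvec)+\Lambda\,\He(\rvec,\qvec).
\end{equation}
We may assume that $\KL(\rvec\|\cvec)$ is finite. Let $\phi(a,b)=a\ln(a/b)-a+b\ge0$, so that $(\ln2)\,\KL(\rvec\|\qvec)=\sum_x\phi(r_x,q_x)$, and similarly for $\cvec$. If $r_x\le4q_x$, then $\ln y\le y-1$ gives
$$\phi(r_x,q_x)\le\frac{(r_x-q_x)^2}{q_x}\le9\,(\sqrt{r_x}-\sqrt{q_x})^2 .$$
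If $r_x>4q_x$, then $(\sqrt{r_x}-\sqrt{q_x})^2\ge r_x/4$, and therefore
$$\phi(r_x,q_x)-\phi(r_x,c_x)=r_x\ln\frac{c_x}{q_x}+q_x-c_x\le r_x\ln(4d)+\frac{r_x}4\le(4\ln(4d)+1)(\sqrt{r_x}-\sqrt{q_x})^2 .$$
Summing over $x$ proves (\ref{eq:dominate}), because $(9+4\ln(4d))/\ln2\le\Lambda$.

Finally, $\qvec\ge\pvec/(1+\tau)$ implies $\He(\pvec,\qvec)\le\ln(1+\tau)\le\tau$. Since $\sqrt{\He}$ is a metric,
$$\He(\rvec,\qvec)\le3\big(\He(\rvec,\cvec)+\He(\cvec,\pvec)+\He(\pvec,\qvec)\big)\le3\,\He(\rvec,\cvec)+6\tau .$$
Together with (\ref{eq:dominate}), this gives
$$\psi(\rvec,\qvec)\le\KL(\rvec\|\cvec)+2\Lambda\,\He(\rvec,\qvec)\le6\,\psi(\rvec,\cvec)+12\Lambda\tau .\qedhere$$
\end{proof}

\end{document}
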